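\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\B}{\mathcal B}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\w}{\mathfrak w}
\newcommand{\q}{\mathfrak q}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ad}{ad}

\title{Product Systems over Connected Semigroups:\\ Concreteness and the Ore Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

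\begin{document}
\maketitle

\begin{abstract}
Arveson proved that every product system of Hilbert spaces over the half-line comes from an $E_0$-semigroup. Sundar asked over which other semigroups this is true. We answer the question for all closed connected submonoids with dense interior of Lie groups: it is true if and only if the semigroup is right Ore. Over every other such semigroup we construct a product system of Fock spaces without any essential representation. It follows that a connected Lie group has polynomial growth precisely when Arveson's theorem holds over all of these subsemigroups.
\end{abstract}

\section{Introduction}

Let $G$ be a connected Lie group. A \emph{connected semigroup} in $G$ is a closed connected subset $P$ that contains the neutral element $e$, is stable under multiplication, and is the closure of its interior $\Omega$. Examples are the closed convex cones with interior points in $\R^d$ and, more generally, the Lie semigroups whose tangent wedge generates the Lie algebra \cite{HHL89}. We have $P\Omega\cup\Omega P\subset\Omega$. Also $\Omega$ is connected, because for $x,y\in\Omega$ the set $xP\cup Py$ is a connected subset of $\Omega$ containing $x$ and $y$. We write $g\le h$ if $h\in gP$. The semigroup $P$ is \emph{right Ore} if $sP\cap tP\ne\emptyset$ for all $s,t\in P$.

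A \emph{product system} over $P$ is a Borel field $E=(E_s)_{s\in P}$ of nonzero separable Hilbert spaces with an associative Borel multiplication such that $x\otimes y\mapsto xy$ extends to a unitary $u_{s,t}\colon E_s\otimes E_t\to E_{st}$ for all $s,t$. An \emph{essential representation} of $E$ on a Hilbert space $H\ne\{0\}$ is a fibrewise linear map $\varphi\colon E\to\B(H)$ with
\[
\varphi(xy)=\varphi(x)\varphi(y),\qquad \varphi(x)^*\varphi(x')=\ip{x,x'}1\quad(x,x'\in E_s),\qquad \overline{\operatorname{span}}\,\varphi(E_s)H=H .
\]
We do not ask that $\varphi$ be measurable or that $H$ be separable. An \emph{$E_0$-semigroup} over $P$ is a family $(\alpha_s)_{s\in P}$ of normal unital endomorphisms of $\B(H)$, with $H$ separable, such that $\alpha_s\alpha_t=\alpha_{st}$ and each map $s\mapsto\alpha_s(a)$ is weakly continuous. The spaces $\{x\in\B(H):\alpha_s(a)x=xa\text{ for all }a\}$ form a product system, and their inclusion into $\B(H)$ is an essential representation. A product system isomorphic to one of these is called \emph{concrete}.

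Over $P=\R_+$ all product systems are concrete. This theorem of Arveson \cite{Arv90} turns the classification of $E_0$-semigroups into that of abstract product systems. Other proofs are due to Liebscher \cite{Lie09}, Skeide \cite{Ske06} and Arveson \cite{Arv06}. Murugan and Sundar \cite{MS18} extended the theorem to convex cones. Sundar \cite{Sun24} extended it to several classes of right Ore subsemigroups of locally compact groups, including all Borel subsemigroups with interior points of abelian groups. He also showed that it fails for discrete cancellative semigroups that embed into no group. The question in the title of \cite{Sun24}, whether every product system is concrete, was left open for general subsemigroups of locally compact groups; see also the problems that close Section 19 of \cite{Sar25}.

All these positive results concern Ore semigroups. That alone does not show that the Ore condition is relevant. A free monoid on two letters is not Ore, and yet all product systems over it are concrete, since the unitaries $E_s\otimes H\to H$ for the two letters can be chosen at will. We show that in the connected world there is no such freedom:
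\begin{quote}
\emph{All product systems over a connected semigroup $P$ are concrete if and only if $P$ is right Ore.}
\end{quote}
This is Theorem \ref{main}. Its substance is the necessity of the Ore condition; we know of no earlier example of a non-concrete product system over a connected semigroup. Arveson's theorem fails already over the two-dimensional semigroup of increasing affine maps of an interval into itself, and it fails over every proper connected semigroup in a semisimple group with finite centre. Sufficiency follows by the known methods and is proved in the appendix.

\begin{rem}
Some authors index product systems by $\Omega$ and require infinite-dimensional fibres. Our counterexamples have infinite-dimensional fibres over $\Omega$, and already their restrictions to $\Omega$ have no essential representation. So the choice of convention does not affect them.
\end{rem}

\section{The idea}

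This section is informal and is not used in the proofs.

An essential representation identifies $H$ with $E_s\otimes H$ for each $s$. So it puts all the algebras $\B(E_s)$ on one Hilbert space, compatibly with the inclusions $\B(E_s)\otimes1\subset\B(E_{st})$. If $P$ is right Ore, these inclusions form a directed system. If not, an operator in $\B(E_{s_0})$ can be forced to equal one in $\B(E_{s_1})$ although $s_0$ and $s_1$ have no common upper bound. The identification takes place along a zigzag $s_0\le r_1\ge r_2\le\dots\ge s_1$. We arrange such identifications so that they are contradictory.

There are two ways to do this. The first needs a hole. Suppose that two connected open right ideals have a disconnected intersection. Then there are two essentially different zigzags from $s_0$ to $s_1$, and we can make a field operator return from the round trip with the opposite sign.

The second is needed when there are no holes, as for the affine maps of $I=(0,1)$ into itself. Think of $s$ as the interval $sI$. We let $E_s$ describe a boson field indexed by the subintervals $z$ of $I$ that are not contained in $sI$. The field at $z$ has mean $1$ if $z$ sticks out of $sI$ on the right, and mean $0$ otherwise. Shrinking $sI$ changes the mean only on a set of finite measure, and this suffices to define a product system. Now let $s_0I$ lie to the left of $s_1I$, with a gap between them. We can pass from $s_0$ to $s_1$ through intervals so short that a given $z$ in the gap is never lost. So the fields in the gap belong to both $\B(E_{s_0})$ and $\B(E_{s_1})$. But the two means differ on a set of infinite measure, and no representation can be normal on both algebras.

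It remains to see that there is no third case. In the absence of holes, the ways of cutting $\Omega$ into a left and a right part are locally totally ordered. The group moves these cuts, and the order forces the stabilizer of a cut to have codimension one. Lie's classification of the actions on a line then shows that $P$ maps an interval into itself by projective transformations, which is the setting of the second construction.

\section{Twists}

From now on $P$ is a connected semigroup in $G$. A \emph{region} is a nonempty open connected set $U\subset\Omega$ with $UP\subset U$. For instance, $C\Omega$ is a region for every nonempty connected $C\subset P$, and the union of two regions that meet is a region. A \emph{zigzag} is a finite sequence in $\Omega$ in which any two neighbours are, in some order, of the form $s,st$ with $t\in\Omega$.

\begin{lem}\label{zigzag}
Any two points of a region $U$ are joined by a zigzag in $U$.
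\end{lem}

\begin{proof}
Let $v\in U$ and $\omega\in\Omega$. For $v'\in U$ close to $v$ we have $v'^{-1}v\omega\in\Omega$, so $v,v\omega,v'$ is a zigzag in $U$. Thus the classes of points joined by zigzags in $U$ are open, and $U$ is connected.
\end{proof}

For a real Hilbert space $K$ let $\Gamma(K)$ be the symmetric Fock space over its complexification, with exponential vectors $\psi(h)$ and Weyl operators
\[
W(g)\psi(h)=\exp\bigl(-\tfrac12\|g\|^2-\ip{g,h}\bigr)\psi(g+h);
\]
see \cite{Par92}. The map $g\mapsto W(g)$ is injective and strongly continuous, and $W(g)W(h)=e^{-i\operatorname{Im}\ip{g,h}}W(g+h)$. To a surjective affine isometry $Af=Of+c$ between real Hilbert spaces we assign the unitary $\Gamma(A)=W(c)\Gamma(O)$, where $\Gamma(O)$ is second quantization. Since all data are real, no phases occur in compositions, and we have
\begin{gather}
\Gamma(AA')=\Gamma(A)\Gamma(A'),\qquad \Gamma(A\oplus A')=\Gamma(A)\otimes\Gamma(A'),\label{functor}\\
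\Gamma(A)W(if)\Gamma(A)^*=e^{-2i\ip{c,Of}}\,W(iOf)\qquad(f\in K).\label{weyl}
\end{gather}

Let $Z$ be a standard Borel $G$-space with a $\sigma$-finite invariant measure $\mu$, and let $D\subset Z$ be a Borel set with $PD\subset D$. Put $Z_s=D\setminus sD$ and $K_s=L^2(Z_s,\R)\subset L^2(Z,\R)$. Then $Z_{st}$ is the disjoint union of $Z_s$ and $sZ_t$. A \emph{twist} is a family of isometries of the real line,
\[
T_{s,t}(z)\colon\ \xi\longmapsto \ve_{s,t}(z)\,\xi+c_{s,t}(z)\qquad(s,t\in P,\ z\in Z_s),
\]
that is Borel in $(s,t,z)$, has $\ve_{s,t}(z)=\pm1$ and $c_{s,t}\in K_s$, and satisfies
\begin{equation}\label{twist}
T_{rs,t}(z)\,T_{r,s}(z)=T_{r,st}(z)\quad(z\in Z_r),\qquad T_{rs,t}(rz)=T_{s,t}(z)\quad(z\in Z_s).
\end{equation}
It defines surjective affine isometries
\[
A_{s,t}\colon K_s\oplus K_t\to K_{st},\qquad A_{s,t}(f,h)=\ve_{s,t}f+c_{s,t}+h(s^{-1}\,\cdot\,).
\]
The trivial twist leads to a CCR flow. Twisting these by Weyl operators was introduced, over cones, by Sundar \cite{Sun19} and by Namitha and Sundar \cite{NS22}.

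\begin{prop}
The spaces $E_s=\Gamma(K_s)$ with the unitaries $u_{s,t}=\Gamma(A_{s,t})$ form a product system over $P$.
\end{prop}

\begin{proof}
Compare $A_{rs,t}(A_{r,s}(f,h),k)$ with $A_{r,st}(f,A_{s,t}(h,k))$. They agree on $Z_r$ by the first identity in \eqref{twist} and on $rZ_s$ by the second. On $rsZ_t$ both equal $k((rs)^{-1}\,\cdot\,)$. So \eqref{functor} gives associativity.

The sections $s\mapsto\psi(1_{Z_s}f)$, with $f$ in a countable dense subset of the complex space $L^2(Z)$, define the Borel structure. The product of two of them is $\exp(-\frac12\|c_{s,t}\|^2-\ip{c_{s,t},\ve_{s,t}1_{Z_s}f})\,\psi(A_{s,t}(1_{Z_s}f,1_{Z_t}h))$, which is Borel in $(s,t)$ by Fubini's theorem.
\end{proof}

\begin{lem}\label{transport}
Suppose that the restriction of this product system to $\Omega$ has an essential representation on $H$. Then there are injective, strongly continuous maps $w_s$ from $K_s$ to the unitaries on $H$, with $w_s(0)=1$, such that
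\begin{equation}\label{step}
w_s(f)=e^{-2i\ip{c_{s,t},\,\ve_{s,t}f}}\;w_{st}(\ve_{s,t}f)\qquad(s,t\in\Omega,\ f\in K_s).
\end{equation}
\end{lem}

\begin{proof}
The map $x\otimes\eta\mapsto\varphi(x)\eta$ is a unitary $E_s\otimes H\to H$. So $\pi_s(a)\varphi(x)\eta=\varphi(ax)\eta$ defines a faithful normal unital representation of $\B(E_s)$. Evaluating on the vectors $\varphi(x)\varphi(y)\eta$ shows that $\pi_s(a)=\pi_{st}(u_{s,t}(a\otimes1)u_{s,t}^*)$. Put $w_s(f)=\pi_s(W(if))$ and apply \eqref{weyl}.
\end{proof}

\section{Holonomy}\label{holSEC}

\begin{prop}\label{holonomy}
Suppose that the intersection of two regions $U_1,U_2$ is nonempty and disconnected. Then there is a product system over $P$, with infinite-dimensional fibres over $\Omega$, whose restriction to $\Omega$ has no essential representation.
\end{prop}

\begin{proof}
If $P=G$, then $G$ is the only region. So $P\ne G$, and $e\notin\Omega$ because $G$ is connected. Replace $U_i$ by $\omega U_i$ for some $\omega\in\Omega$. Then the closure of $U=U_1\cup U_2$ lies in $\omega P\subset\Omega$, and so it does not contain $e$.

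Write $U_1\cap U_2$ as a disjoint union of nonempty open sets $V_+$ and $V_-$. Since $vP$ is connected for each $v$, we have $V_\pm P\subset V_\pm$. For $v\le v'$ in $U$ put
\[
\sigma(v,v')=\begin{cases}-1&\text{if }v\notin U_1\text{ and }v'\in V_-,\\ +1&\text{otherwise.}\end{cases}
\]
Let $\chi=-1$ on $V_-$ and $\chi=1$ elsewhere. Then
\begin{equation}\label{sigma}
\sigma(v,v')=1\quad\text{if }v\in U_1,\qquad \sigma(v,v')=\chi(v)\chi(v')\quad\text{if }v\in U_2 .
\end{equation}
A chain $v\le v'\le v''$ in $U$ lies entirely in $U_1$ or entirely in $U_2$. Hence $\sigma(v,v')\sigma(v',v'')=\sigma(v,v'')$.

Let $Z=G$ with left Haar measure, and $D=G\setminus U^{-1}$. Then $PD\subset D$ and
\[
Z_s=\{z: z^{-1}\notin U,\ z^{-1}s\in U\}.
\]
Put $c_{s,t}=0$ and $\ve_{s,t}(z)=\sigma(z^{-1}s,z^{-1}st)$. The first identity in \eqref{twist} is the multiplicativity of $\sigma$, and the second is evident. So we obtain a product system.

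Let $s\in\Omega$ and let $v$ be a boundary point of $U$. We have $\overline U\Omega\subset U$ and $v\notin U$. So for $\omega\in\Omega$ close to $e$ we get $v\omega^{-1}\notin\overline U$ and $v\omega^{-1}s\in U$. Thus $Z_s$ has interior points, and $E_s$ is infinite-dimensional.

Suppose there is an essential representation over $\Omega$. Choose $v_\pm\in V_\pm$, and for $i=1,2$ choose a zigzag in $U_i$ from $v_+$ to $v_-$. Let $N$ be a compact neighbourhood of $e$ so small that for all $z\in N$:
\begin{itemize}
\item $z^{-1}\notin U$ and $z^{-1}v_\pm\in V_\pm$;
\item $z^{-1}s\in U_i$ for every term $s$ of the $i$-th zigzag.
\end{itemize}
Then $f=1_N$ belongs to $K_s$ for all terms $s$ of both zigzags. By \eqref{step} and \eqref{sigma}, $w_s(f)$ is constant along the first zigzag. So $w_{v_+}(f)=w_{v_-}(f)$. Along the second zigzag $w_s(\chi_sf)$ is constant, where $\chi_s(z)=\chi(z^{-1}s)$. So $w_{v_+}(f)=w_{v_-}(-f)$. This contradicts the injectivity of $w_{v_-}$.
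\end{proof}

\section{Drift}\label{driftSEC}

We say that $P$ \emph{compresses an arc} if there are a continuous homomorphism $\theta\colon G\to\PSL$, an open arc $I\subset\RP$ with two distinct end points, and $a,b\in\Omega$ such that
\[
\theta(P)I\subset I,\qquad \theta(a)I\cap\theta(b)I=\emptyset .
\]

\begin{prop}\label{drift}
Suppose that $P$ compresses an arc. Then there is a product system over $P$, with infinite-dimensional fibres over $\Omega$, whose restriction to $\Omega$ has no essential representation.
\end{prop}

\begin{proof}
We suppress $\theta$ and, after a conjugation, take $I=(0,1)$. Each $s\in P$ maps $I$ increasingly onto a subinterval $sI=(\lambda_s,\rho_s)$. Let $Z$ be the set of pairs $(x,y)$ of distinct points of $\RP$, with the invariant measure $d\mu=(x-y)^{-2}dx\,dy$. Let $D=\{(x,y):0<x<y<1\}$. Then $PD\subset D$ and
\[
Z_s=\{(x,y)\in D: x\le\lambda_s\text{ or }y\ge\rho_s\}.
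\]
Let $m_s$ be the indicator function of $\{(x,y)\in D:y\ge\rho_s\}$, and put
\[
\ve_{s,t}=1,\qquad c_{s,t}=(m_{st}-m_s)1_{Z_s}.
\]
The function $c_{s,t}$ is the indicator of the rectangle $0<x\le\lambda_s$, $\rho_{st}\le y<\rho_s$. As $\rho_{st}>\lambda_{st}\ge\lambda_s$, this rectangle has positive distance from the diagonal and hence finite measure. So $c_{s,t}\in K_s$. The first identity in \eqref{twist} is a telescoping sum. The second holds because $m_{rs}(rz)=m_s(z)$ for $z\in D$. So we obtain a product system.

If $sI=I$ for some $s\in\Omega$, then $gI=gsI\subset I$ for all $g$ near $e$. This gives $gI=I$ for all $g\in G$, contrary to $aI\cap bI=\emptyset$. So for $s\in\Omega$ the set $Z_s$ has positive measure, and $E_s$ is infinite-dimensional.

Let $aI$ lie to the left of $bI$. Put $s_0=a^2$, $t=ab$ and $s_1=b^2$. The intervals $s_0I$, $tI$, $s_1I$ are disjoint and occur in this order. In particular, the closure of $tI$ lies in $I$. So the projective map $t$ is a strict contraction for the hyperbolic metric of $I$, and the intervals $t^nI$ shrink to a point. The set
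\[
Y=\{(x,y):\rho_{s_0}<x<y<\lambda_{s_1}\}
\]
has infinite measure and lies in $Z_{s_0}\cap Z_{s_1}$. On $Y$ we have $m_{s_0}=1$ and $m_{s_1}=0$.

Suppose there is an essential representation over $\Omega$. Let $C\subset Y$ be compact with $\mu(C)>0$, and put $f=\frac{\pi}{2\mu(C)}1_C$. By \eqref{step}, the operator
\begin{equation}\label{const}
\exp\Bigl(-2i\int m_sf\,d\mu\Bigr)\,w_s(f)
\end{equation}
is constant along every zigzag whose terms $s$ all satisfy $C\subset Z_s$.

There is such a zigzag from $s_0$ to $s_1$. Indeed, let $\delta>0$ be the minimum of $y-x$ on $C$. Then $C\subset Z_s$ whenever $sI$ is shorter than $\delta$. Let $\gamma\subset\Omega$ be a compact arc containing $s_0$ and $s_1$. By uniform continuity of the action on $\gamma\times[0,1]$, there is $n$ such that $gt^nI$ is shorter than $\delta$ for all $g\in\gamma$. Then $C\subset Z_s$ for all $s$ in the region $\gamma t^n\Omega$. By Lemma \ref{zigzag} there is a zigzag in this region from $s_0t^{n+1}$ to $s_1t^{n+1}$. We add $s_0$ at its beginning and $s_1$ at its end.

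Comparing the values of \eqref{const} at $s_0$ and $s_1$, we find
\[
w_{s_1}(f)=-w_{s_0}(f).
\]
Now let $\mu(C)\to\infty$. Then $\|f\|^2=\pi^2/(4\mu(C))\to0$, so $w_{s_0}(f)$ and $w_{s_1}(f)$ both tend strongly to $1$. This is a contradiction.
\end{proof}

\section{Cuts}

This section contains no operator theory. Its purpose is to prove that one of the two constructions always applies.

\begin{prop}\label{rigid}
Suppose that $P$ is not right Ore, and that every nonempty intersection of two regions is connected. Then $P$ compresses an arc.
\end{prop}

We assume these hypotheses throughout the section. So a nonempty intersection of two regions is a region, and we may fix $a,b\in\Omega$ with $a\Omega\cap b\Omega=\emptyset$. We use two further consequences.
\begin{itemize}
\item[(H)] \emph{Three regions $A,B,C$ that meet pairwise have a common point.} Indeed, $A\cap(B\cup C)$ is connected, and it is the union of the nonempty open sets $A\cap B$ and $A\cap C$.
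\item[(S)] \emph{If $A,A'$ are disjoint regions and $B,B'$ are disjoint regions, then one of $A\cap B$, $A\cap B'$, $A'\cap B$, $A'\cap B'$ is empty.} Otherwise $A\cup B$ and $A'\cup B'$ are regions whose intersection is the disjoint union of the nonempty open sets $A\cap B'$ and $A'\cap B$.
\end{itemize}

A \emph{cut} is a pair $c=(L,R)$ of disjoint regions that is maximal under inclusion. By maximality, a region that meets $L$ and misses $R$ is contained in $L$, and likewise with $L$ and $R$ exchanged. Every pair $(A,B)$ of disjoint regions is contained in a cut: let $L$ be the union of all regions that contain $A$ and miss $B$, and let $R$ be the union of all regions that contain $B$ and miss $L$. In particular, cuts exist.

We order the cuts by putting $(L,R)\le(L',R')$ if $L\subset L'$ and $R\supset R'$. A region \emph{straddles} $(L,R)$ if it meets both $L$ and $R$.

\begin{lem}\label{basic}
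Let $c=(L,R)$ and $c'=(L',R')$ be cuts.
\begin{enumerate}
\item If $V$ and $V'$ straddle $c$, then $V\cap V'$ is a region that straddles $c$.
\item Suppose $L\cap L'\ne\emptyset$ and $R\cap R'\ne\emptyset$. Then $c\le c'$ or $c'\le c$. If $V$ straddles both cuts, then $c\le c'$ if and only if $L\cap R'\cap V=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (S) the regions $V$ and $V'$ meet, and by (H) their intersection meets $L$ and $R$.

(2) If $L\cap R'=\emptyset$, maximality gives $L\subset L'$ and $R'\subset R$. So $c\le c'$ is equivalent to $L\cap R'=\emptyset$. By (S), either $L\cap R'$ or $L'\cap R$ is empty. The last assertion follows from (H) applied to $L$, $R'$ and $V$.
\end{proof}

Next we translate cuts. Let $g\in G$, let $c=(L,R)$ be a cut, and suppose there is a region $V$ that straddles $c$ and satisfies $gV\subset\Omega$. Then $g(L\cap V)$ and $g(R\cap V)$ are disjoint regions. Let $(L',R')$ be a cut containing them. The region $g^{-1}(L'\cap gV)$ meets $L$ and misses $R$, so it lies in $L$. Arguing in the same way for $R'$, we get
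\begin{equation}\label{trace}
L'\cap gV=g(L\cap V),\qquad R'\cap gV=g(R\cap V).
\end{equation}
By Lemma \ref{basic}(2) the cut $(L',R')$ is therefore unique. It does not change when $V$ is replaced by a smaller region straddling $c$. So by Lemma \ref{basic}(1) it does not depend on $V$. We denote it by $g\cdot c$, and we say that $g\cdot c$ is \emph{defined} if some $V$ as above exists.

These translations obey the rules
\begin{equation}\label{rules}
g^{-1}\cdot(g\cdot c)=c,\qquad g\cdot(h\cdot c)=(gh)\cdot c .
\end{equation}
The first holds whenever $g\cdot c$ is defined, as one sees by using the region $gV$. In the second, if the left side is defined then so is the right side. Indeed, if $V$ serves for $h\cdot c$ and $V'$ for $g\cdot(h\cdot c)$, then $hV\cap V'$ straddles $h\cdot c$, and $h^{-1}(hV\cap V')$ serves for $(gh)\cdot c$ and gives the same cut. In particular, $c\mapsto g\cdot c$ is injective on its domain.

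For $s\in P$ the cut $s\cdot c$ is always defined, with $V=\Omega$, and it is straddled by $s\Omega$. Hence Lemma \ref{basic}(1) yields
\begin{equation}\label{distinct}
a\cdot c\ne b\cdot c'\qquad\text{for all cuts }c,c'.
\end{equation}

The second half of the next proof is the usual tangent wedge argument for total semigroups; compare \cite{Law87,HHL89}. Let $\g$ be the Lie algebra of $G$.

\begin{lem}\label{stab}
Let $c$ be a cut. Then $g\cdot c$ is defined for all $g$ near $e$. There is a subalgebra $\h\subset\g$ of codimension at most one such that $\exp(Y)\cdot c=c$ for all small $Y\in\h$.
\end{lem}

\begin{proof}
Let $c=(L,R)$, and pick $x\in L$ and $y\in R$. Choose $\omega\in\Omega$ so close to $e$ that $V=\omega\Omega$ contains $x$ and $y$. Let $B\subset\g$ be an open ball around $0$ on which $\exp$ is a chart, so small that all $g\in O=\exp B$ satisfy
\[
g\omega\in\Omega,\qquad g^{-1}x\in L\cap V,\qquad g^{-1}y\in R\cap V .
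\]
For $g\in O$ the cut $g\cdot c$ is defined by means of $V$. Its left part contains $x$ and its right part contains $y$. So all these cuts are straddled by $V$, and by Lemma \ref{basic}(2) any two of them are comparable. By \eqref{trace} and Lemma \ref{basic}(2), translation by an element of $O$ preserves the order among them.

Put $M=\{g\in O:c\le g\cdot c\}$. The preceding remarks and \eqref{rules} show that
\[
O=M\cup M^{-1},\qquad MM\cap O\subset M,\qquad g\cdot c=c\quad\text{for }g\in M\cap M^{-1}.
\]
Since $gV$ straddles both $c$ and $g\cdot c$, an element $g\in O$ lies in $M$ if and only if $L\cap g(R\cap V)=\emptyset$. So $M$ is closed in $O$.

Let $\w$ be the set of limits $Y=\lim n_kY_k$, where $n_k\to\infty$ are integers and $\exp Y_k\in M$. Let $Y$ be such a limit, and let $\tau\ge0$ with $\tau Y\in B$. For large $k$ all multiples $jY_k$ with $0\le j\le\tau n_k$ lie in $B$, so their exponentials lie in $M$ by induction on $j$. Thus $\exp\tau Y\in M$. It follows that
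\[
\w=\{Y\in\g:\exp\tau Y\in M\text{ whenever }\tau\ge0\text{ and }\tau Y\in B\},
\]
which is a closed cone. The products $\exp(Y/n)\exp(Y'/n)$ show that $\w+\w\subset\w$. The commutators of $\exp(Y/n)$ and $\exp(Y'/n)$ show that $\h=\w\cap-\w$ is a subalgebra. For every $Y$ there is a sign such that $\exp(\pm Y/n)\in M$ for infinitely many $n$, so $\w\cup-\w=\g$. A closed convex cone with this property is the whole space or a half-space. So $\h$ has codimension at most one, and $\exp(\h\cap B)\subset M\cap M^{-1}$.
\end{proof}

We need the following form of Lie's theorem; see \cite{Hof65}. If $\h$ has codimension one in $\g$, and $\mathfrak n$ is the largest ideal of $\g$ contained in $\h$, then $\g/\mathfrak n$ is $\R$, the two-dimensional nonabelian Lie algebra, or $\mathfrak{sl}_2(\R)$. Accordingly, the simply connected cover $\wt G$ acts transitively on $X=\R$, and $\h$ is the Lie algebra of the stabilizer of some $p\in X$. The group of transformations so obtained is one of the following:
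\begin{enumerate}
\item[(i)] all translations;
\item[(ii)] all increasing affine maps;
\item[(iii)] the universal cover of $\PSL$, acting on the universal cover $\R\to\R/\Z\cong\RP$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{rigid}]
Fix a cut $c$ and take $\h$ from Lemma \ref{stab}. Let $X$ and $p$ be as just described, or put $X=\{p\}$ if $\h=\g$. Elements of $\wt G$ translate cuts through their images in $G$.

A \emph{chart} is a map $F$ from a nonempty open connected set $J\subset X$ to the set of cuts such that, for each $x\in J$,
\[
F(gx)=g\cdot F(x)\qquad\text{for all }g\in\wt G\text{ sufficiently close to }e .
\]
There is a chart with $F(p)=c$. If $\h=\g$, this is clear. Otherwise choose $Y\notin\h$ and put $F(\exp(\tau Y)p)=\exp(\tau Y)\cdot c$ for small $|\tau|$. For $g$ near $e$ we can write $g\exp(\tau Y)=\exp(\tau'Y)\exp(Y')$ with small $\tau'$ and small $Y'\in\h$. Then Lemma \ref{stab} and \eqref{rules} give the chart property.

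Two charts that agree at one point agree on the intersection of their domains. Indeed, this intersection is connected. For $x$ in it and $g$ near $e$, the charts agree at $gx$ if and only if they agree at $x$, because translation by $g$ is injective; and the points $gx$ fill a neighbourhood of $x$. Consequently there is a largest chart $F$ with $F(p)=c$. Let $J$ be its domain. Every chart that agrees with $F$ at one point is a restriction of $F$.

Let $\wt\Omega\subset\wt G$ be the preimage of $\Omega$. For $s\in\wt\Omega$ define
\[
F_s(x)=s\cdot F(s^{-1}x)\qquad(x\in sJ).
\]
By \eqref{rules} this is a chart. Call $s$ \emph{good} if $F_s$ is a restriction of $F$. If $s'$ is close to $s$, then
\[
F_s(s'p)=(s's^{-1})\cdot(s\cdot c)=s'\cdot c=F_{s'}(s'p).
\]
So $s'$ is good if and only if $s$ is good. Every $s\in\wt\Omega$ close to $e$ is good, because $F(sp)=s\cdot c=F_s(sp)$, and such $s$ exist since $e\in\overline\Omega$. Hence some component $\Omega'$ of $\wt\Omega$ consists of good elements. In particular, $\Omega'J\subset J$. As $\Omega$ is connected, $\Omega'$ projects onto $\Omega$, and we lift $a$ and $b$ to $\Omega'$.

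The sets $aJ$ and $bJ$ are disjoint, since at a common point $x$ we would have $a\cdot F(a^{-1}x)=F(x)=b\cdot F(b^{-1}x)$, against \eqref{distinct}. So $X$ is not a point. Moreover $J$ is bounded, for two images of an unbounded interval under increasing homeomorphisms of $\R$ always meet. The intervals $a^nbJ$, $n\ge0$, are pairwise disjoint and lie in $J$, so their lengths tend to $0$. This excludes case (i).

In case (ii) we regard affine maps as elements of $\PSL$ and put $I=J$. In case (iii) the action commutes with $x\mapsto x+1$, so it preserves the property of an interval to be shorter than $1$. Thus $J$ is shorter than $1$, and it projects injectively onto an arc $I\subset\RP$ with distinct end points.

In both cases we have a homomorphism $\wt G\to\PSL$ whose image, the affine group or $\PSL$, has trivial centre. So it factors through a homomorphism $\theta\colon G\to\PSL$. We have $\theta(\Omega)I\subset I$ and $\theta(a)I\cap\theta(b)I=\emptyset$. By continuity every element of $\theta(P)$ maps $\overline I$ into $\overline I$. Being a homeomorphism of $\RP$, it then maps $I$ into $I$.
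\end{proof}

\section{Concreteness}

Propositions \ref{holonomy}, \ref{drift} and \ref{rigid} produce a counterexample over every connected semigroup that is not right Ore. Together with Theorem \ref{ore} in the appendix, they prove our result.

\begin{thm}\label{main}
For a connected semigroup $P$ in a Lie group the following are equivalent.
\begin{enumerate}
\item $P$ is right Ore.
\item Every product system over $P$ is concrete.
\item Every product system over $P$ has an essential representation.
\end{enumerate}
If $P$ is not right Ore, there is a product system over $P$, with infinite-dimensional fibres over $\Omega$, whose restriction to $\Omega$ has no essential representation, measurable or not, on any Hilbert space.
\end{thm}

San Martin and Tonelli \cite{SMT95} proved that a proper subsemigroup with interior points of a connected semisimple Lie group with finite centre is never right Ore. This gives:

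\begin{cor}
Let $G$ be semisimple with finite centre. Over every connected semigroup $P\ne G$ in $G$ there is a product system that is not concrete.
\end{cor}

This applies, for example, to the totally nonnegative matrices in $\mathrm{SL}_n(\R)$, $n\ge2$.

\begin{cor}
A connected Lie group $G$ has polynomial growth if and only if all product systems over all connected semigroups in $G$ are concrete.
\end{cor}

\begin{proof}
We show that polynomial growth is equivalent to all connected semigroups being right Ore. Suppose $aP\cap bP=\emptyset$ with $a,b\in P$, and let $C\subset P$ be compact of positive measure. The $2^n$ sets $wC$, with $w$ a word of length $n$ in $a$ and $b$, are disjoint and lie in $(C\cup\{a,b\})^{n+1}$. So $G$ does not have polynomial growth.

Conversely, by the theorem of Guivarc'h and Jenkins \cite{Gui73,Jen73}, $G$ has polynomial growth if all operators $\ad Y$, $Y\in\g$, have purely imaginary spectrum. So if $G$ does not have polynomial growth, some $\ad Y$ has an eigenvalue with negative real part. Let $\q\ne\g$ be the spectral subspace of $\ad Y$ for the closed right half-plane. It is a subalgebra containing $Y$. Its normalizer $Q\subset G$ is closed, and it has Lie algebra $\q$ because $\ad Y$ is invertible on $\g/\q$.

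The base point $o$ of $G/Q$ is a hyperbolic sink of the flow $\exp\tau Y$. So $o$ has a compact neighbourhood $C$ such that $\exp(\tau Y)C\subset\operatorname{int}C$ for $\tau>0$, and $\exp(\tau Y)C$ shrinks to $o$ as $\tau\to\infty$. Let $S$ be the component of the open semigroup $\{g:gC\subset\operatorname{int}C\}$ that contains $\exp\tau Y$ for all $\tau>0$. Then $SS\subset S$, since $SS$ is connected and contains $\exp2Y$. So $P=\overline S$ is a connected semigroup with $PC\subset C$. Choose $g,g'\in S$ with $go\ne g'o$. For large $\tau$ the elements $g\exp\tau Y$ and $g'\exp\tau Y$ of $P$ map $C$ onto disjoint sets. So $P$ is not right Ore.
\end{proof}

\begin{ex}
Let $P$ consist of the maps $x\mapsto\kappa x+\beta$ with $\kappa>0$, $\beta\ge0$ and $\kappa+\beta\le1$. It compresses the arc $(0,1)$, so Section \ref{driftSEC} gives an explicit product system $E$ over $P$ that is not concrete. On the other hand $P^{-1}$ is right Ore, because any two bounded intervals lie in a third. So the opposite system $(E_{s^{-1}})_{s\in P^{-1}}$, with the reversed product, is concrete. In the terminology of \cite{Ske06}, $E$ has a left dilation but no right dilation.
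\end{ex}

\begin{rem}
The product systems of Section \ref{holSEC} have a unit, that is, a multiplicative section of unit vectors, namely the vacuum. We do not know whether, over the semigroup of the preceding example, every product system with a unit is concrete.
\end{rem}

\appendix
\setcounter{section}{1}
\setcounter{thm}{0}
\section*{Appendix}

Combining an inductive limit along unit vectors with a direct integral is the method of Skeide \cite{Ske06} and, in another form, of Arveson \cite{Arv06}. It was carried to several parameters in \cite{MS18,Sun24}. We run it along a cofinal sequence, so that nothing beyond the Ore condition is needed.

\begin{thm}\label{ore}
Every product system $E$ over a right Ore connected semigroup $P$ is concrete.
\end{thm}

\begin{proof}
By the Ore condition $PP^{-1}$ is a subgroup. It has interior points, so it equals $G$. Hence the open sets $\Omega a^{-1}$, $a\in P$, cover $G$, and countably many of them suffice. Taking successive common upper bounds, we find $a_0\le a_1\le\cdots$ in $P$ such that the sets $Pa_n^{-1}$ increase to $G$. Choose unit vectors $\xi_n\in E_{a_n^{-1}a_{n+1}}$. With respect to left Haar measure, put
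\[
H_n=\int^{\oplus}_{Pa_n^{-1}}E_{ga_n}\,dg ,
\]
and extend sections by zero to all of $G$. Sending $\eta$ to $g\mapsto\eta(g)\xi_n$ is an isometry $H_n\to H_{n+1}$. Let $H$ be the inductive limit, a nonzero separable Hilbert space.

For $x\in E_s$ and $\eta\in H_n$ put $(\varphi(x)\eta)(g)=x\,\eta(s^{-1}g)$. These operators commute with the connecting isometries, so they act on $H$. The map $\varphi$ is multiplicative, satisfies $\varphi(x)^*\varphi(x')=\ip{x,x'}1$ on each fibre, and is weakly Borel by Fubini's theorem. The closed span of $\varphi(E_s)H_m$ consists of the sections in $H_m$ supported in $sPa_m^{-1}$, and these sets increase to $G$. The image in $H_m$ of a section $\eta\in H_n$ has the same pointwise norm as $\eta$. So its distance from that span tends to $0$ as $m\to\infty$. Thus $\varphi$ is essential.

Let $(x^i_s)_i$ be a Borel field of orthonormal bases of the $E_s$, and put
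\[
\alpha_s(a)=\sum_i\varphi(x^i_s)\,a\,\varphi(x^i_s)^* .
\]
These are normal unital endomorphisms with $\alpha_s\alpha_t=\alpha_{st}$, weakly Borel in $s$. The intertwiner space of $\alpha_s$ is $\varphi(E_s)$. So $\varphi$ is an isomorphism from $E$ onto the product system of $\alpha$, and it only remains to check continuity.

For a normal functional $\nu$ on $\B(H)$ and a function $k$ that vanishes outside $P$ and is integrable for right Haar measure, put $\nu_k=\int k(t)\,\nu\circ\alpha_t\,dt$. Then $\nu_k\circ\alpha_s=\nu_{k(\,\cdot\,s^{-1})}$ depends norm continuously on $s\in P$. If an operator $a$ is annihilated by all $\nu_k$, then $\alpha_t(a)=0$ for almost all $t\in P$, and so $a=0$. Hence the $\nu_k$ are total in the predual, and $s\mapsto\nu\circ\alpha_s$ is norm continuous for every $\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arv90} W.~Arveson, \emph{Continuous analogues of Fock space IV: essential states}, Acta Math. \textbf{164} (1990), 265--300.

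\bibitem{Arv06} W.~Arveson, \emph{On the existence of $E_0$-semigroups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{9} (2006), 315--320.

\bibitem{Gui73} Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem{HHL89} J.~Hilgert, K.~H.~Hofmann and J.~D.~Lawson, \emph{Lie groups, convex cones, and semigroups}, Oxford University Press, 1989.

\bibitem{Hof65} K.~H.~Hofmann, \emph{Lie algebras with subalgebras of co-dimension one}, Illinois J. Math. \textbf{9} (1965), 636--643.

\bibitem{Jen73} J.~W.~Jenkins, \emph{Growth of connected locally compact groups}, J. Funct. Anal. \textbf{12} (1973), 113--127.

\bibitem{Law87} J.~D.~Lawson, \emph{Maximal subsemigroups of Lie groups that are total}, Proc. Edinburgh Math. Soc. \textbf{30} (1987), 479--501.

\bibitem{Lie09} V.~Liebscher, \emph{Random sets and invariants for (type II) continuous tensor product systems of Hilbert spaces}, Mem. Amer. Math. Soc. \textbf{199} (2009), no.~930.

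\bibitem{MS18} S.~P.~Murugan and S.~Sundar, \emph{On the existence of $E_0$-semigroups -- the multiparameter case}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{21} (2018); arXiv:1710.04649.

\bibitem{NS22} C.~H.~Namitha and S.~Sundar, \emph{Multiparameter decomposable product systems}, arXiv:2212.09414.

\bibitem{Par92} K.~R.~Parthasarathy, \emph{An introduction to quantum stochastic calculus}, Birkh\"auser, 1992.

\bibitem{SMT95} L.~A.~B.~San Martin and P.~A.~Tonelli, \emph{Semigroup actions on homogeneous spaces}, Semigroup Forum \textbf{50} (1995), 59--88.

\bibitem{Sar25} J.~Sarkar (ed.), \emph{A compendium of research in operator algebras and operator theory}, arXiv:2512.20979.

\bibitem{Ske06} M.~Skeide, \emph{A simple proof of the fundamental theorem about Arveson systems}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{9} (2006), 305--314.

\bibitem{Sun19} S.~Sundar, \emph{Arveson's characterisation of CCR flows: the multiparameter case}, arXiv:1906.05493.

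\bibitem{Sun24} S.~Sundar, \emph{Is every product system concrete?}, arXiv:2402.07607.

\end{thebibliography}

\end{document}
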